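# The exponential good-λ inequality for nonlinear potentials, by averaging over the bad set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Honzík–Jaye good-λ inequality for nonlinear potentials, for all $0<\alpha<n$, all $0<q<\infty$ and all weak $A_\infty$ weights. The mean of the $q$-th power of the potential over the bad set is bounded by a logarithm of the density of that set. Exponentiating this bound gives the decay. The proof uses only Fatou's lemma, Tonelli's theorem and Jensen's inequality. It also gives every threshold $\tau>1$ and an explicit decay rate, which is optimal when $\alpha$ is an integer.

## 1. The result and its background

Fix $0<\alpha<n$ and $0<q<\infty$. Balls are open. For a positive Borel measure $\mu$ on $\mathbb R^n$ put

$$
a(x,r)=\frac{\mu(B(x,r))}{r^{n-\alpha}},\qquad
\mathbf T\mu(x)=\Big(\int_0^\infty a(x,r)^q\,\frac{dr}{r}\Big)^{1/q},\qquad
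\mathbf M_\alpha\mu(x)=\sup_{r>0}a(x,r).
$$

A measurable function $\sigma\ge0$, identified with the measure $\sigma\,dx$, is a *weak $A_\infty$ weight* if there are $C_\sigma,\theta>0$ such that

$$
\sigma(F)\le C_\sigma\Big(\frac{|F|}{|Q|}\Big)^{\theta}\sigma(2Q)
\tag{1}
$$

for every cube $Q$ and every measurable $F\subset Q$. Such weights need not be doubling.

**Theorem.** *Let $\sigma$ satisfy (1). There is $C=C(n,\alpha,q,C_\sigma,\theta)$ such that, for every $\mu$, all $\lambda,\varepsilon>0$ and all $\tau>1$,*

$$
\sigma\{\mathbf T\mu>\tau\lambda,\ \mathbf M_\alpha\mu\le\varepsilon\lambda\}
\le C\exp\Big(-\frac{\alpha\theta(\tau^q-1)}{\varepsilon^q}\Big)\,\sigma\{\mathbf T\mu>\lambda\}.
\tag{2}
$$

### Previous results

Muckenhoupt and Wheeden [9] proved the good-λ inequality for the Riesz potential ($q=1$), with a power of $\varepsilon$ on the right. Honzík and Jaye [6, Theorem 1.1] proved (2) with the factor $Ce^{-c/\varepsilon^q}$, for $0<\varepsilon<1$ and for some $\tau>1$ and $c>0$. This is the theorem we reprove. For the unweighted dyadic model with $\tau=2$, they also found the explicit factor $2^{-\alpha(2^q-1)/\varepsilon^q}$.

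Their proof discretizes the potential and takes a Whitney decomposition of $\{\mathbf T\mu>\lambda\}$. In each cube it sets aside the top $m$ scales and covers the bad set by infinitely many level sets, one for each remaining scale. The thresholds decrease geometrically at an auxiliary rate $\beta<\alpha$. It then estimates each level set, sums the estimates and chooses $m$.

Bidaut-Véron, Nguyen and Véron [2, §2.3] use the same scheme for truncated potentials and logarithmic variants, with Lebesgue measure and $\tau^q=3$. The scheme appears again in the recent work of Ma and Wang on Carnot groups [8]. Chen and Claros [4] prove a version for Hausdorff content with $q=1$, using dyadic potentials and a packing argument.

Related exponential estimates come from Adams's sharp function bound [1] combined with inequalities of John–Nirenberg type [3], or from sparse domination [7]. Those routes rest on stopping-time constructions. The proof in [6] is the simplest earlier proof of the full theorem that I know.

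### What is new

The main contribution is the proof. We average over the bad set $F$ itself and let the measure of $F$ determine the cut-off radius. This gives the logarithmic inequality (4) below, which replaces the whole scale-by-scale level set argument. No discretization, auxiliary exponent, union bound or approximation of $\mu$ is needed. Nor do we use a covering lemma, a maximal theorem or a stopping time.

The statement is also stronger than that of [6]: $\tau>1$ is arbitrary, $C$ does not depend on $\tau$, and the rate is explicit. As a result it contains [6, Theorem 1.3], which has a separate proof there.

Several ingredients are borrowed. The three ranges of radii, the Tonelli estimate at small radii and the shift of the radius at large radii all have counterparts in [6]. Cutting where two bounds meet is Hedberg's device [5]. Testing a function on its own level set is familiar from weak-type estimates. The integration at the end of the proof is a folklore continuous substitute for summing over Whitney cubes.

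Section 2 is the complete proof. Section 3 contains complements that the proof does not use.

## 2. Proof

Write $U=(\mathbf T\mu)^q$ and $M=\mathbf M_\alpha\mu$. By Fatou's lemma, $a$ is lower semicontinuous, and hence so are $U$ and $M$. Divide $\mu$ by $\varepsilon\lambda$ and set $t=\varepsilon^{-q}$ and $h=(\tau^q-1)\varepsilon^{-q}$. The theorem becomes

$$
\sigma\{U>t+h,\ M\le1\}\le Ce^{-\alpha\theta h}\,\sigma\{U>t\}\qquad(t,h>0).
\tag{3}
$$

**Lemma.** *Let $F$ be a measurable subset of a ball $B=B(z,R)$, with $|F|>0$ and $M\le1$ on $F$. Then, with $K=K(n,\alpha,q)$,*

$$
\frac1{|F|}\int_F U\,dx\ \le\ U(z)+\frac1\alpha\log\frac{|B|}{|F|}+K.
\tag{4}
$$

*Proof.* Define $\rho\le R$ by $(\rho/R)^\alpha=|F|/|B|$. The left side of (4) equals $\int_0^\infty\varphi(r)\,dr/r$, where $\varphi(r)$ is the mean of $a(\cdot,r)^q$ over $F$. We split this integral at $\rho$ and $R$.

*Radii $r<\rho$.* Fix $x_0\in F$. The balls $B(x,r)$ with $x\in F$ lie in $B(x_0,3R)$, which has $\mu$-measure at most $(3R)^{n-\alpha}$. By Tonelli's theorem,

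$$
\frac1{|F|}\int_F a(x,r)\,dx
\le\frac{r^{\alpha-n}}{|F|}\,|B(0,r)|\,(3R)^{n-\alpha}
=3^{n-\alpha}\Big(\frac r\rho\Big)^{\alpha}.
$$

Let $s=\min(q,1)$. Since $a^q\le a^s$ on $F$, Jensen's inequality gives $\varphi(r)\le3^n(r/\rho)^{\alpha s}$. These radii contribute at most $3^n/(\alpha s)$.

*Radii $\rho\le r\le R$.* Since $\varphi\le1$, these contribute at most $\log(R/\rho)=\frac1\alpha\log(|B|/|F|)$.

*Radii $r>R$.* Let $b=(n-\alpha)q+1$ and $x\in F$. From $B(x,r)\subset B(z,r+R)$, the inequality $(1+u)^{-b}\ge1-bu$, and $a(x,r)\le1$, we get

$$
\frac{a(z,r+R)^q}{r+R}\ \ge\ \frac{a(x,r)^q}{r}\Big(1+\frac Rr\Big)^{-b}\ \ge\ \frac{a(x,r)^q}{r}-\frac{bR}{r^2}.
$$

So these radii contribute at most $U(z)+b$.

Adding the three bounds gives (4) with $K=3^n/(\alpha s)+b$. ∎

*Proof of (3).* Let $\Omega=\{U>t\}$, an open set, and let $E=\{U>t+h,\ M\le1\}\subset\Omega$.

If $\sigma(\mathbb R^n)<\infty$, then letting $Q\uparrow\mathbb R^n$ in (1), with $F$ bounded and fixed, shows that $\sigma=0$ almost everywhere. Thus $\sigma(\mathbb R^n)$ is $0$ or $\infty$, and (3) is trivial when $\Omega=\mathbb R^n$.

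Otherwise, let $d(y)$ be the distance from $y$ to $\mathbb R^n\setminus\Omega$ in the maximum norm $\|\cdot\|$. For $y\in\Omega$ consider the cube

$$
Q_y=\{x:\|x-y\|<d(y)/4\}.
$$

Choose $z\notin\Omega$ with $\|z-y\|=d(y)$. The ball $B=B(z,2\sqrt n\,d(y))$ contains $Q_y$, and $|B|\le(8\sqrt n)^n|Q_y|$. We have $U(z)\le t$, while $U>t+h$ on $F=E\cap Q_y$. So either $|F|=0$, or the Lemma gives $h\le\frac1\alpha\log(|B|/|F|)+K$. In both cases $|F|\le e^{\alpha(K-h)}|B|$, and (1) yields

$$
\sigma(E\cap Q_y)\le C_1e^{-\alpha\theta h}\,\sigma(2Q_y),
\qquad C_1=C_\sigma(8\sqrt n)^{n\theta}e^{\alpha\theta K}.
\tag{5}
$$

We integrate (5) against the measure $d\nu(y)=d(y)^{-n}\,dy$ on $\Omega$. Since $|d(x)-d(y)|\le\|x-y\|$, two facts hold.

- If $x\in\Omega$ and $\|x-y\|<d(x)/5$, then $\frac45d(x)<d(y)<\frac65d(x)$, so $x\in Q_y$. Hence $\nu\{y:x\in Q_y\}\ge(\frac25)^n(\frac56)^n=3^{-n}$.
- If $x\in2Q_y$, then $\frac12d(y)<d(x)<\frac32d(y)$, so $x\in\Omega$ and $\|x-y\|<d(x)$. Hence $\nu\{y:x\in2Q_y\}\le3^n\mathbf 1_\Omega(x)$.

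By Tonelli's theorem, $3^{-n}\sigma(E)\le3^nC_1e^{-\alpha\theta h}\sigma(\Omega)$. This is (3) with $C=9^nC_1$. ∎

## 3. Complements

### Two further theorems of Honzík and Jaye

Apply (2) with $\lambda^{1/q}$, $\varepsilon^{1/q}$ and $(1+c\varepsilon)^{1/q}$ in place of $\lambda$, $\varepsilon$ and $\tau$. This gives

$$
\sigma\{U>(1+c\varepsilon)\lambda,\ M^q\le\varepsilon\lambda\}\le Ce^{-\alpha\theta c}\,\sigma\{U>\lambda\}.
$$

For large $c$ the constant is less than $1$. This is [6, Theorem 1.3].

Next suppose that $\mu$ is concentrated on a ball $B$ of radius $R$, and that $M\le1$ almost everywhere on $B$. By lower semicontinuity, $M\le1$ on $\overline B$. The nearest-point projection onto $\overline B$ does not increase distances to points of $B$, so $M\le1$ everywhere.

In particular $\mu(B)\le R^{n-\alpha}$. Outside $2B$ only radii $r\ge R$ contribute to $U$, so there $U\le t_0:=1/((n-\alpha)q)$. By (3),

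$$
\sigma\{U>t_0+h\}\le Ce^{-\alpha\theta h}\sigma(2B)\qquad(h>0).
$$

Integrating in $h$ gives

$$
\int_{2B}e^{cU}\,d\sigma\le C'\sigma(2B)\qquad(0<c<\alpha\theta),
$$

with $C'=C'(c,n,\alpha,q,C_\sigma,\theta)$. This is [6, Theorem 1.2], with an explicit range for $c$.

### Optimality of the rate

**Proposition.** *Let $\alpha\in\{1,\dots,n-1\}$, $0<q<\infty$ and $0<\theta\le1$. There are a measure $\mu$ and a weight $\sigma$ satisfying (1) such that, for every $\tau>1$, the two sides of (2) are positive, finite and comparable when $\lambda=1/\varepsilon$ and $\varepsilon$ is small. Hence the rate $\alpha\theta(\tau^q-1)$ cannot be increased.*

*Proof.* Put $k=n-\alpha$, write $x=(x',x'')\in\mathbb R^k\times\mathbb R^\alpha$, and let $\sigma(x)=|x''|^{-\alpha(1-\theta)}$.

We first check (1) for a cube $Q$ of side $\ell$. If $|x''|\ge\ell$ throughout $Q$, then $\sigma$ is comparable to a constant on $Q$, and (1) follows because $\theta\le1$. Otherwise $|x''|\lesssim\ell$ on $Q$, so $\sigma(Q)\gtrsim\ell^{k+\alpha\theta}$. Given $F\subset Q$ with $|F|>0$, split it at $|x''|=\delta$, where $\delta^\alpha=|F|/\ell^k$. Then

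$$
\sigma(F)\lesssim\ell^k\delta^{\alpha\theta}+\delta^{-\alpha(1-\theta)}|F|
=2\ell^{k+\alpha\theta}\Big(\frac{|F|}{|Q|}\Big)^\theta,
$$

which proves (1).

Let $\mu$ be $k$-dimensional Lebesgue measure on the disc $D=\{|x'|\le1,\ x''=0\}$, normalized to have mass $1$. Then $\mu(B(x,r))\le\min(r^k,1)$. Hence $M\le1$ everywhere, and

$$
U(x)\le\log^+\frac1{\operatorname{dist}(x,D)}+\frac1{kq}.
$$

If $|x'|<\frac12$ and $0<|x''|<r<\frac12$, then

$$
a(x,r)^q=\Big(1-\frac{|x''|^2}{r^2}\Big)^{kq/2}\ge1-\max\Big(1,\frac{kq}2\Big)\frac{|x''|^2}{r^2}.
$$

Thus $U(x)\ge\log(1/|x''|)-O(1)$ for such $x$. So there are constants $c_1,c_2>0$ such that, for all large $t$,

$$
\{|x'|<\tfrac12,\ 0<|x''|<c_1e^{-t}\}\subset\{U>t\}\subset\{|x'|<2,\ |x''|<c_2e^{-t}\}.
$$

It follows that $\sigma\{U>t\}\asymp e^{-\alpha\theta t}$ for large $t$. Apply this at $t=\varepsilon^{-q}$ and at $t=\tau^q\varepsilon^{-q}$. ∎

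We make no claim that the rate is optimal for non-integer $\alpha$.
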